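# An elementary proof of Efimov's finiteness theorem for stable isomorphism and L-equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov proved that in an additive category with finitely generated Hom groups, every stable isomorphism class contains only finitely many isomorphism classes. The known proofs rest on the Jordan–Zassenhaus theorem. We give a short direct proof from the expansion $\det(1+y)=1+\operatorname{tr}y+O(\|y\|^2)$ and the pigeonhole principle. We then derive Efimov's results on L-equivalence of abelian varieties and K3 surfaces.

## 1. Introduction

Objects $X,Y$ of an additive category are *stably isomorphic* if $X\oplus Z\cong Y\oplus Z$ for some $Z$. Equivalently, $[X]=[Y]$ in $K_0$. The main theorem of [Ef], stated there as Theorems 2.7 and 2.3, is the following.

**Theorem 1.** *Let $X$ be an object of an additive category whose Hom groups are finitely generated, and put $R=\operatorname{End}(X)$.*

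*(a) The objects stably isomorphic to $X$ form finitely many isomorphism classes.*

*(b) If $R=\mathbb Z$, they are all isomorphic to $X$. More generally, this holds if finitely generated projective right $R$-modules are determined by their classes in the Grothendieck group of all finitely generated right $R$-modules.*

Complex varieties $V,V'$ are *L-equivalent* if $[V]-[V']$ is killed by a power of $\mathbb L=[\mathbb A^1]$ in the Grothendieck ring of varieties. The geometric results of [Ef, §3] are contained in the next theorem. K3 surfaces are assumed projective.

**Theorem 2.**

*(a) Up to isomorphism, an L-equivalence class contains only finitely many abelian varieties and finitely many K3 surfaces.*

*(b) Let $A$ be an abelian variety with $\operatorname{End}(A)=\mathbb Z$. Every abelian variety L-equivalent to $A$ is isomorphic to $A$. If $A$ has no principal polarization, then $A$ and its dual $\hat A$ are derived equivalent but not L-equivalent.*

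*(c) There are isogenous Kummer surfaces that are not L-equivalent.*

*(d) Let $S$ be a K3 surface and $\alpha$ a nontrivial Brauer class on $S$. A K3 surface $S'$ with a Fourier–Mukai equivalence $D^b(S')\simeq D^b(S,\alpha)$ is never L-equivalent to $S$. Such an $S'$ exists if $\rho(S)\ge12$.*

### Previous proofs

Efimov reduces Theorem 1 to projective $R$-modules by working in the idempotent completions of the category modulo primes. He then applies the Jordan–Zassenhaus theorem [Re, Theorem 26.4] and lifts projectives through the radical. He handles torsion by lifting units and counting conjugacy classes of idempotents, and finally bounds the number of generators.

Drozd [Dr, Theorem 2.11], extending Drozd–Kolesnyk [DK], proves that genera in such categories are finite, which also gives (a). He passes to the semiprime quotient, splits off torsion objects, and again applies Jordan–Zassenhaus. In both proofs the finiteness itself comes from that theorem.

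The counterexamples in Theorem 2(b) were found independently by Ito, Miura, Okawa and Ueda [IMOU], using a result of Ekedahl that rests on Faltings's isogeny theorem. Meinsma [Me, Lemma 4.1] later showed that L-equivalent K3 surfaces have the same discriminant.

### What is new

The contribution is the proof of Theorem 1, given in full in §§2–3. It uses three textbook facts:

- the structure theorem for finitely generated abelian groups;
- Krull–Schmidt cancellation for modules of finite length;
- the radical of a finite-dimensional algebra is nilpotent and contains every nil right ideal.

It does not use Jordan–Zassenhaus, Wedderburn's structure theorem, maximal orders, localization at primes, or lifting of idempotents or units.

The key step is a direct proof of Lemma 3. The statement of that lemma is a classical case of Jordan–Zassenhaus; see [JT] for quantitative versions. As in Hurwitz's proof of the finiteness of the class number, we choose an element of least nonzero norm and rescale it to $1$. In a division algebra, a short nonzero vector $x$ would then contradict minimality. In general $x$ may have norm zero, which is why the usual proofs reduce to division algebras. We instead use $x$ to perturb $1$, and this works in every semisimple algebra. I have not seen this argument in the literature.

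In §4 we deduce Theorem 2. The K3 case of (a) no longer needs Zarhin's theorem on endomorphism fields or the derived Torelli theorem. Parts (c) and (d) are direct applications of Meinsma's invariant, whose short construction we include. This gives explicit examples in (c) and removes Efimov's hypothesis $\operatorname{End}(T(S))=\mathbb Z$ from (d).

## 2. A lemma on lattices

A *lattice* in a finite-dimensional $\mathbb Q$-algebra is a finitely generated subgroup that spans it. An *order* is a lattice that is a subring containing $1$.

**Lemma 3.** *Let $\Lambda$ be an order in a finite-dimensional $\mathbb Q$-algebra $B$ with zero radical. There is an integer $d\ge1$ such that every lattice $L\subset B$ with $L\Lambda\subset L$ contains an element $f$ with $dL\subset f\Lambda$.*

*Proof.* We may assume $B\neq0$. Let $\nu(x)$ and $t(x)$ be the determinant and trace of left multiplication by $x$ on $B_{\mathbb R}=B\otimes\mathbb R$.

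The form $t(xy)$ is nondegenerate. Indeed, if $x\in B$ and $t(xB)=0$, then all positive powers of every element of $xB$ have trace zero. So $xB$ is nil, and $x=0$. Hence, for a $\mathbb Z$-basis $(\omega_i)$ of $\Lambda$,
$$\|x\|=\max_i|t(x\omega_i)|$$
is a norm on $B_{\mathbb R}$.

Given $x$, choose $y=\pm x\omega_i$ with $t(y)=-\|x\|$. Then
$$\nu(1+y)=1+t(y)+O(\|y\|^2)=1-\|x\|+O(\|x\|^2),$$
with constants independent of $x$. So there is $\varepsilon>0$ such that
$$0<\|x\|<\varepsilon\quad\Longrightarrow\quad 0<\nu(1+y)<1\ \text{ for some }y\in x\Lambda. \tag{1}$$
Cover the compact torus $B_{\mathbb R}/\Lambda$ by the images of $c$ open balls of radius $\varepsilon/2$, and put $d=c!$.

Now let $L$ be given. The values of $\nu$ on $L$ are rationals with bounded denominators, and they are not all zero. Choose $f\in L$ with $|\nu(f)|$ nonzero and minimal. Then $f$ is invertible in $B$. The right $\Lambda$-module $L'=f^{-1}L$ contains $1$, hence $\Lambda$, and has no element with $0<|\nu|<1$.

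By (1), every nonzero $x\in L'$ has $\|x\|\ge\varepsilon$. So each of the $c$ balls contains at most one point of $L'$. Thus $[L':\Lambda]\le c$ and $dL'\subset\Lambda$. ∎

## 3. Proof of Theorem 1

Suppose $X\oplus Z\cong Y\oplus Z$. The right $R$-modules $M=\operatorname{Hom}(X,Y)$ and $P=\operatorname{Hom}(X,Z)$ satisfy
$$M\oplus P\cong R\oplus P. \tag{2}$$

**Step 1: $M$ is projective and determines $Y$.** Consider the additive functor
$$F(W)=\operatorname{Hom}(Y,W)\,/\,\{\text{maps that factor through some }X^n\}.$$
Since $F(X)=0$, we have $F(Y)\oplus F(Z)\cong F(Z)$. These abelian groups are finitely generated, so $F(Y)=0$. Thus $Y$ is a retract of some $X^n$, and $M$ is a direct summand of $R^n$.

The natural map
$$\operatorname{Hom}(W,W')\to\operatorname{Hom}_R\big(\operatorname{Hom}(X,W),\operatorname{Hom}(X,W')\big)$$
is bijective for $W=X$, hence for every retract $W$ of a power of $X$. So among such retracts, $M$ determines $Y$ up to isomorphism.

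Under the hypothesis of (b), equation (2) gives $M\cong R$, so $Y\cong X$. This proves (b). For (a), we must show that only finitely many modules $M$ occur.

**Step 2: one element almost generates $M$.** Let $J$ be the radical of $R_{\mathbb Q}=R\otimes\mathbb Q$, and put
$$B=R_{\mathbb Q}/J,\qquad I=\ker(R\to B),\qquad \Lambda=R/I.$$
Take $d$ from Lemma 3. Choose $k\ge1$ with $J^k=0$, and $e\ge1$ killing the torsion subgroup of $R$. Then $eI^k=0$. The integers $e$ and $D=ed^k$ depend only on $R$.

Tensor (2) with $\mathbb Q$ and with $\mathbb Z/e$. Krull–Schmidt cancellation gives module isomorphisms
$$M_{\mathbb Q}\cong R_{\mathbb Q},\qquad M/eM\cong R/eR. \tag{3}$$

The $\Lambda$-module $M/MI$ is a summand of $\Lambda^n$, so it is torsion-free. By (3), $(M/MI)_{\mathbb Q}=M_{\mathbb Q}/M_{\mathbb Q}J\cong B$. Lemma 3 therefore gives $f\in M$ with
$$dM\subset fR+MI.$$
Iterating gives $d^kM\subset fR+MI^k$. Multiplying by $e$ gives
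$$DM\subset f\cdot eR. \tag{4}$$

**Step 3: $M$ embeds with bounded index in a fixed module.** The groups $eR$ and $eM\subset(eR)^n$ are torsion-free. The map $eR\to M$, $r\mapsto fr$, has finite cokernel by (4). Its source and target have equal rank by (3), so it is injective. Hence the rule
$$f\cdot g(m)=Dm$$
defines an $R$-linear map $g\colon M\to eR\subset R$. Its kernel is torsion, and $g(f)=D$.

Put $\Omega=R\oplus R/eR$ and consider
$$M\longrightarrow R\oplus M/eM\cong\Omega,\qquad m\longmapsto\big(g(m),\ m\bmod eM\big).$$
This map is injective, because its kernel is a torsion subgroup of $eM$. It sends $f\cdot er$ to $(eDr,0)$, so its image contains $eD\,\Omega$.

Thus $M$ is isomorphic to a submodule lying between $eD\,\Omega$ and $\Omega$. These two modules do not depend on $Y$, and $\Omega/eD\,\Omega$ is finite. This proves (a). ∎

## 4. Proof of Theorem 2

### 4.1. Hodge realization

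We use the realization of [Ef, §3]. Let $\mathrm{HS}_w$ be the additive category of weight $w$ Hodge structures on finitely generated free abelian groups. Its Hom groups are finitely generated. For $V$ smooth and projective, write $H^w(V)=H^w(V,\mathbb Z)/\text{torsion}$.

By the theorem of Bittner and Looijenga [Bi, Theorem 3.1], the group $K_0(\mathrm{Var}_{\mathbb C})$ is presented by the classes of smooth projective varieties with the relations
$$[\emptyset]=0,\qquad [\tilde V]+[C]=[V]+[\tilde C].$$
Here $\tilde V$ is the blow-up of $V$ along a smooth closed subvariety $C$, and $\tilde C$ is the exceptional divisor. The blow-up and projective bundle formulas [Vo, §7.3.3] give
$$H^w(\tilde V)\oplus H^w(C)\cong H^w(V)\oplus H^w(\tilde C).$$
So $[V]\mapsto[H^w(V)]$ defines a homomorphism $h_w\colon K_0(\mathrm{Var}_{\mathbb C})\to K_0(\mathrm{HS}_w)$.

The Künneth formula for $V\times\mathbb P^1$ gives $h_{w+2}(\mathbb La)=h_w(a)(-1)$. Since the Tate twist is invertible, we obtain:

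$(*)$ *If smooth projective varieties $V,V'$ are L-equivalent, then $H^w(V)$ and $H^w(V')$ are stably isomorphic for every $w$.*

### 4.2. Abelian varieties

The contravariant functor $H^1$ from abelian varieties to $\mathrm{HS}_1$ is fully faithful. So $(*)$ and Theorem 1 give (a) for abelian varieties and the first assertion of (b).

Suppose $\operatorname{End}(A)=\mathbb Z$ and $\varphi\colon A\to\hat A$ is an isomorphism. Any polarization is then an integer multiple of $\varphi$, so one of $\pm\varphi$ is a principal polarization. Since $D^b(A)\simeq D^b(\hat A)$ for every $A$ by Mukai's theorem [Mu], the rest of (b) follows.

### 4.3. Finiteness for K3 surfaces

We use three classical theorems.

- *Dirichlet:* the unit group of an order in a number field is finitely generated.
- *Hermite* [Ca, Ch. 9]: there are finitely many isometry classes of integral symmetric bilinear forms of given rank and nonzero determinant.
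- *Global Torelli* [Hu, Ch. 7]: K3 surfaces with Hodge isometric $H^2$ are isomorphic.

By $(*)$ and Theorem 1(a), it suffices to fix a K3 surface $S$ and show that only finitely many K3 surfaces $S'$ have $H^2(S')\cong H:=H^2(S)$ in $\mathrm{HS}_2$. Let $b$ be the intersection form of $S$, and put $N=H\cap H^{1,1}$ and $T=N^\perp$. By the Hodge index theorem, $N\cap T=0$.

Transport the intersection form of $S'$ to a form $b'$ on $H$. Both forms are unimodular, so $b'(x,y)=b(ux,y)$ for a $b$-self-adjoint Hodge automorphism $u$ of $H$. We have $uN=N$, hence $uT=T$. Thus $N$ and $T$ are orthogonal for $b'$, and $\det(b'|_N)=\pm\det(b|_N)$. By Hermite, there are finitely many possibilities for $(N,b')$.

A Hodge endomorphism of $T$ that kills the line $H^{2,0}$ also kills $H^{0,2}$, so its image lies in $N\cap T=0$. Hence $\operatorname{End}(T)$ embeds in $\mathbb C$ and is an order in a number field. Its self-adjoint units form an abelian group $U$, and $U/U^2$ is finite by Dirichlet. For $v\in U$ and $x,y\in T$,
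$$b(uv^2x,y)=b(uvx,vy).$$
So the Hodge isometry class of $(T,b')$ depends only on the class of $u|_T$ in $U/U^2$.

We finish as in [BM, Proposition 5.3]. The lattice $(H,b')$ lies between $(N,b')\oplus(T,b')$ and its dual lattice, which leaves finitely many possibilities up to Hodge isometry. Global Torelli completes the proof of (a).

### 4.4. The K3 counterexamples

Let $\delta(S)$ be the absolute value of the determinant of the transcendental lattice $T(S)$.

**Lemma 4** (Meinsma [Me]). *L-equivalent K3 surfaces have the same $\delta$.*

*Proof.* For $H\in\mathrm{HS}_2$, let $N(H)=H\cap H^{1,1}$, and let $T(H)$ be the common kernel of all morphisms $H\to\mathbb Z(-1)$. Then
$$G(H)=H/\big(N(H)+T(H)\big)$$
is an additive functor to finitely generated abelian groups. By cancellation, it takes isomorphic values on stably isomorphic objects.

For $H=H^2(S)$, unimodularity gives $T(H)=T(S)$ and $G(H)\cong T(S)^\vee/T(S)$. This group has order $\delta(S)$. Now apply $(*)$. ∎

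*Proof of (c).* For an abelian surface $A$, the lattice $T(\operatorname{Km}A)$ is $T(A)$ with its form doubled. Also, $H^2(\operatorname{Km}A,\mathbb Q)$ is the orthogonal sum of $H^2(A,\mathbb Q)$, with its form doubled, and the span of sixteen disjoint $(-2)$-curves [Hu, Ch. 3].

Let $E$ be an elliptic curve with $\operatorname{End}(E)=\mathbb Z$. For $m\ge1$, let $\pi_m\colon E\to E_m$ be the quotient by a cyclic subgroup of order $m^2$, and put $A_m=E\times E_m$. Since $\operatorname{Hom}(E,E_m)=\mathbb Z\pi_m$, the two factors and the graph of $\pi_m$ form a basis of $\operatorname{NS}(A_m)$. Their Gram matrix
$$\begin{pmatrix}0&1&m^2\\1&0&1\\m^2&1&0\end{pmatrix}$$
has determinant $2m^2$. So $T(A_m)$ has rank $3$ and determinant $\pm2m^2$, and $\delta(\operatorname{Km}A_m)=16m^2$. By Lemma 4, no two of the surfaces $\operatorname{Km}A_m$ are L-equivalent.

On the other hand, $\frac1m(1\times\pi_m)^*$ is a Hodge isometry $H^2(A_m,\mathbb Q)\to H^2(E\times E,\mathbb Q)$. So all the $H^2(\operatorname{Km}A_m,\mathbb Q)$ are Hodge isometric, and these surfaces are isogenous. ∎

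*Proof of (d).* Identify $\operatorname{Br}(S)$ with $\operatorname{Hom}(T(S),\mathbb Q/\mathbb Z)$, and let $n>1$ be the order of $\alpha$. By [HS, Theorem 0.4(i) and §2], a Fourier–Mukai equivalence $D^b(S')\simeq D^b(S,\alpha)$ gives an isometry $T(S')\cong\ker\alpha$. Since $\ker\alpha$ has index $n$ in $T(S)$, we get $\delta(S')=n^2\delta(S)\neq\delta(S)$, and Lemma 4 applies. The existence of $S'$ when $\rho(S)\ge12$ is [HS, Proposition 7.3]. ∎

**Remark.** As in [Ef, Remark 3.9], everything remains true after inverting all monic polynomials in $\mathbb L$. Let $p\in\mathbb Z[x]$ be monic of degree $n$. If $w$ is maximal with $h_w(a)\ne0$, then $h_{w+2n}(p(\mathbb L)a)=h_w(a)(-n)\ne0$. So $(*)$ holds for this coarser equivalence, and $(*)$ is the only property of L-equivalence we used.
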